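\documentclass[oneside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Gaussian Fluctuations for the Mallows Model on $S_n$ at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mallows model gives a permutation $\pi\in S_n$ probability proportional to
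$q^{\inv(\pi)}$. For $q=1-\beta/n$, Starr proved a law of large numbers for
$\sum_i f(i/n,\pi_i/n)$, with $f$ continuous. We prove a Berry--Esseen theorem for
$\sum_i a_{i\pi_i}$ with one absolute constant for every $n$, every $q>0$ and every real
matrix $a$, and we determine the variance up to absolute constants. The error term is the
Lyapunov ratio, and the case $q=1$ is Bolthausen's theorem. We also show that Starr's density
gives every probability $\PP(\pi_i=j)$ with relative error $O(|1-q|)$ as $q\to1$, uniformly
in $n$. In Starr's scaling we identify the fluctuation field, for all test functions in $L^2$,
as an explicit multiple of a time-changed Brownian pillow.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

An inversion of $\pi\in S_n$ is a pair $i<j$ with $\pi_i>\pi_j$. Write $\inv(\pi)$ for the
number of inversions. The Mallows measure \cite{Mallows} with parameter $q>0$ is
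$$
\PP(\pi)=\frac{q^{\inv(\pi)}}{[n]!}\,,\qquad\text{where}\quad
[m]=1+q+\dots+q^{m-1}\,,\quad [n]!=[1][2]\cdots[n]\,.
$$
Starr \cite{Starr} found its thermodynamic limit. For $q=1-\beta/n$ and continuous $f$, the
average $\frac1n\sum_i f(i/n,\pi_i/n)$ converges in probability to $\int_{[0,1]^2}fu_\beta$.
To write down the density $u_\beta$, put
$$
\Phi(x)=\frac{1-e^{-\beta x}}{1-e^{-\beta}}\,,\qquad
\alpha=\frac{\beta}{1-e^{-\beta}}\,,\qquad
h_\beta(x,y)=-\frac1\beta\ln\Big(1-\frac\beta\alpha\,\Phi(x)\Phi(y)\Big)\,,
$$
taking limits at $\beta=0$. Then
$u_\beta=\partial_x\partial_yh_\beta=\alpha e^{-\beta(x+y-2h_\beta)}$.

This theorem has been refined in several ways; see \cite{BFW} for a survey of limits of
permutations. Large deviation principles were proved by Mukherjee \cite{Muk1} and by Starr and
Walters \cite{SW}. Mukherjee \cite{Muk2} showed that for fixed $\beta$ the probabilities
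$$
p_{ij}=\PP(\pi_i=j)
$$
are $(1+o(1))\,u_\beta(i/n,j/n)/n$. The closest result on fluctuations is due to Bufetov and
Chen \cite{BC}. For fixed $\beta>0$ they proved a local central limit theorem for the height
function $H(i,j)=|\{k\le i:\pi_k\le j\}|$, and a multi-point version based on an exact formula
for points on a common line. Central limit theorems are also known for some nonlinear
statistics, such as descents \cite{He} and, in certain regimes, pattern counts \cite{Dubach}.

We study an arbitrary linear statistic of the empirical measure,
$$
W=\sum_{i=1}^n a_{i\pi_i}\,,\qquad \sigma^2=\Var W\,,
$$
where $a$ is a real $n\times n$ matrix. For $q=1$ this is the subject of Hoeffding's
combinatorial central limit theorem \cite{Hoeffding}, in which the optimal error term was found
by Bolthausen \cite{Bolthausen}. Versions for some conjugation-invariant measures are in
\cite{Goldstein,Wiroonsri}. Our main theorem extends Bolthausen's theorem to all Mallows
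measures. Throughout, $\zeta$ is a standard normal variable.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n$, all $q>0$ and all $a$,
\begin{equation}\label{eq:var}
C^{-1}\sigma^2\le\min_{f,g\in\R^n}\sum_{i,j}p_{ij}(a_{ij}-f_i-g_j)^2\le C\sigma^2\,,
\end{equation}
and, if $\sigma>0$,
\begin{equation}\label{eq:BE}
\sup_{t\in\R}\Big|\PP\Big(\frac{W-\E W}{\sigma}\le t\Big)-\PP(\zeta\le t)\Big|
\le\frac{C}{\sigma^3}\,\min_{f,g\in\R^n}\sum_{i,j}p_{ij}|a_{ij}-f_i-g_j|^3\,.
\end{equation}
\end{thm}

Both bounds are explicit, because $e^{-2}q^{|i-j|}/[n]\le p_{ij}\le q^{|i-j|}/[n]$ for
$q\le1$, and reversing the order of the columns exchanges $q$ and $1/q$. Integer-valued
examples show that (\ref{eq:BE}) is sharp apart from the value of $C$; one is given in
Section~\ref{sec:app}. We have not tried to optimize $C$.

The mean of $W$ is governed by Starr's density, even if $\beta$ grows with $n$.

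\begin{thm}\label{thm:local}
If $q=e^{-\beta/n}$ and $|\beta|\le n$, then for all $i,j$, with an absolute implied constant,
$$
p_{ij}=\frac1n\,u_\beta(i/n,j/n)\,\big(1+O(|\beta|/n)\big)\,.
$$
\end{thm}

Finally we identify the fluctuations in the thermodynamic limit. Let $\mathcal B$ be the
Brownian pillow, that is, the centered Gaussian field on $[0,1]^2$ with covariance
$(x\wedge x'-xx')(y\wedge y'-yy')$. Put
$$
\G_\beta(x,y)=\frac{\sqrt\alpha\;\mathcal B(\Phi(x),\Phi(y))}{\alpha-\beta\,\Phi(x)\Phi(y)}\,.
$$

\begin{thm}\label{thm:field}
Fix $\beta\in\R$ and let $q=1-\beta/n$. The map $\one_{[0,x]\times[0,y]}\mapsto\G_\beta(x,y)$
extends to a bounded linear map $f\mapsto\G_\beta(f)$ on $L^2([0,1]^2)$, whose kernel consists
of the functions $f_1(x)+f_2(y)$. Let $f\in L^2$, and let $a_{ij}$ be the average of $f$ over
$[\frac{i-1}n,\frac in]\times[\frac{j-1}n,\frac jn]$. Then
$$
\sqrt n\,\Big(\frac1n\sum_{i=1}^na_{i\pi_i}-\int_{[0,1]^2}fu_\beta\Big)\longrightarrow\G_\beta(f)
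\quad\text{in distribution.}
$$
If $f\in C^2([0,1]^2)$ is not in the kernel, the same holds with $a_{ij}=f(i/n,j/n)$, and the
Kolmogorov distance to the limit is $O(n^{-1/2})$.
\end{thm}

The proof of Theorem \ref{thm:main} uses Stein's method and Bolthausen's induction on $n$. For
a uniform permutation, conditioning on $\pi_i=j$ leaves a smaller uniform permutation. For the
Mallows measure it leaves a tilted law. We remove the tilt by an exact expansion, each term of
which deletes only a bounded number of rows and columns. The next section shows how such an
expansion will be used.

\section{Toy Model: Independent Summands}

Stein's method reduces normal approximation to an estimate of
$$
\mathcal R(F)=\Cov(W,F(W))-\Var(W)\,\E F'(W)\,.
$$
Write $\dW(U,W)=\sup|\E G(U)-\E G(W)|$, the supremum being over $1$-Lipschitz $G$. We measure
the smoothness of $F\in C^1(\R)$ by conditions of the form
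\begin{equation}\label{eq:smooth}
\E|F'(U+s)-F'(U)|\le K\big(|s|+\dW(U,W)\big)\qquad\text{for all }s\in\R\,.
\end{equation}
Adding a linear function to $F$ changes neither $\mathcal R(F)$ nor (\ref{eq:smooth}). So
\emph{whenever we estimate $\mathcal R(F)$ we assume that $\E F'(W)=0$.}

Suppose for the moment that $W=\sum X_i$ has independent summands, and that (\ref{eq:smooth})
holds for each $U_i=W-X_i$. Since $\dW(U_i,W)\le\E|X_i|$, comparing $U_i$ with $W$ gives
$|\E F'(U_i)|\le2K\,\E|X_i|$. Integrating (\ref{eq:smooth}) then gives
$|\E F(U_i+s)-\E F(U_i)|\le K|s|(|s|+3\E|X_i|)$. Hence
$$
|\mathcal R(F)|=\Big|\sum_i\E\big[(X_i-\E X_i)(F(U_i+X_i)-F(U_i))\big]\Big|\le8K\sum_i\E|X_i|^3\,.
$$
We compared $W$ with a smaller system three times: for Lipschitz functions, for $F'$, and for
$F$. We will do the same in the Mallows model.

\section{Stein's Method}

We need the following standard facts; see \cite[Lemma 2.4]{CGS}.

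\begin{proposition}[Stein]\label{prop:Stein}
For Lipschitz $\varphi$, the equation $F'(w)-wF(w)=\varphi(w)-\E\varphi(\zeta)$ has a solution
with $\|F''\|_\infty\le2\|\varphi'\|_\infty$. If $0\le\varphi\le1$, this solution also
satisfies $\|F\|_\infty,\|F'\|_\infty\le2$.
\end{proposition}

From now on $q\le1$ unless we say otherwise. The letters $c,C$ denote positive absolute
constants, which may change from line to line. Put
$$
L_r=\sum_{i,j}p_{ij}|a_{ij}|^r\,.
$$
Fix a large absolute constant $C_0$. A \emph{reduction} of $W$ is a sum of two independent
linear statistics of Mallows permutations with parameter $q$, each of size less than $n$, and
each with its own $L_3$ at most $C_0$ times that of $W$. Size zero is allowed. The next
estimate is the core of the paper. It is proved in Sections \ref{sec:high} and \ref{sec:low},
for $q\ge q_0$ and $q\le q_0$ respectively, where $q_0=2^{-12}$.

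\begin{proposition}\label{prop:key}
We have $\sigma^2\le CL_2$. If $F\in C^1(\R)$ satisfies (\ref{eq:smooth}) for every reduction
$U$ of $W$, then $|\mathcal R(F)|\le CKL_3$.
\end{proposition}

\section{Application to the Mallows Model}

Put $\epsilon=1-q$, $\ell=[n]$ and $\kappa_{ij}=q^{|i-j|}/\ell$. The following bounds are
elementary, for $0\le d\le n$ and $1\le m\le n$:
\begin{equation}\label{eq:ell}
\epsilon\le1/\ell\le\epsilon+1/n\,,\qquad q^d\le e^{1-d/\ell}\,,\qquad
c\min(m,\ell)\le[m]\le\min(m,\ell)\,.
\end{equation}

We regard a bijection as a set of points (row, column). For sets $R,S$ of equal size,
$\E^{R,S}$ refers to the Mallows measure on bijections $R\to S$. We write $\E_{I,J}$ when $R$
and $S$ are the complements of $I$ and $J$ in $\{1,\dots,n\}$, and we abbreviate $I\cup\{i\}$
to $I+i$ and $R\setminus\{i\}$ to $R-i$. In every case $W$ is the sum of $a$ over the points of
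the bijection, and
$$
\nabla_sF=F(W+s)-F(W)\,.
$$

These measures can be sampled row by row, in increasing order (see \cite{GO}). If $m$ columns
are still free, row $k$ takes the one with exactly $\xi_k$ free columns below it, where
$\PP(\xi_k=t)=q^t/[m]$ for $0\le t<m$. The $\xi_k$ are independent and their sum is
$\inv(\pi)$.

Let $H(i,j)$, $A(i,j)$ and $B(i,j)$ count the points $(k,l)$ in the regions
$\{k\le i,\,l\le j\}$, $\{k\le i,\,l>j\}$ and $\{k>i,\,l\le j\}$, and put $N=A+B$. A new point
$(i,j)$ in an unused row and column creates $N(i,j)$ inversions. So for $i\notin I$ and
$j\notin J$,
\begin{equation}\label{eq:pin}
\E_{I,J}\big[\one_{\{\pi_i=j\}}G(\pi)\big]
=\frac1{[n-|I|]}\,\E_{I+i,J+j}\big[q^{N(i,j)}G(\pi\cup\{(i,j)\})\big]\,.
\end{equation}
Under $\E_{I,J}$ the quantities $A+H$, $B+H$ and $A-B$ are deterministic, and the last is
within $|I|$ of $i-j$. We write
$$
q^{N(i,j)}=q^{|A(i,j)-B(i,j)|}\,\psi_{ij}\,,\qquad\psi_{ij}=q^{2\min(A(i,j),B(i,j))}\,.
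$$
The first lemma is a pointwise relative of the displacement bounds in \cite{BP}.

\begin{lem}\label{lem:p}
We have $p_{ij}=\kappa_{ij}\E_{\{i\},\{j\}}\psi_{ij}$ and
$e^{-2}\kappa_{ij}\le p_{ij}\le\kappa_{ij}$. If $q\ge q_0$, $i\ne k$ and $j\ne l$, then
$\PP(\pi_i=j,\pi_k=l)\ge c\,\kappa_{ij}\kappa_{kl}$.
\end{lem}

\begin{proof}
The identity and the upper bound follow from (\ref{eq:pin}). On $S_m$ we have
$\min(A(i,j),B(i,j))\le A(i,i)$, and the upper bound gives
$\E A(i,i)\le\sum_{k\le i<l}q^{l-k}/[m]\le q[m]$. Since $q[m]\ln(1/q)\le1$, we get
$\E_{I,J}\ln\psi_{ij}\ge-2$ for all $I,J$. The two lower bounds follow from Jensen's
inequality, after using (\ref{eq:pin}) once or twice.
\end{proof}

Next we compute the effect of replacing one column by another.

\begin{lem}\label{lem:move}
Let $|R|=m$ and $|S|=m-1$, and let $x<y$ be columns outside $S$. For all $F$ and $s,t\in\R$,
\begin{align*}
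\E^{R,S+y}F(W+t)-\E^{R,S+x}F(W+s)
&=\frac1{[m]}\sum_{i\in R}\E^{R-i,S}\big[q^{N(i,y)}\nabla_{t+a_{iy}}F-q^{N(i,x)}\nabla_{s+a_{ix}}F\big]\\
&\hspace{-3cm}+\sum_{\substack{z\in S\\x<z<y}}\ \sum_{\substack{i,i'\in R\\ i\ne i'}}
\frac{\epsilon\,\sgn(i'-i)}{[m][m-1]}\,\E^{R-i-i',S-z}\big[q^{N(i,z)+N(i',z)}\nabla_{a_{iz}}F\big]\,.
\end{align*}
\end{lem}

\begin{proof}
For real $v\notin S$ let $\Psi(v)=[m]^{-1}\sum_i\E^{R-i,S}[q^{N(i,v)}F(W)]$. This is the
expectation of $F(W)$ when a column of zeros is inserted at position $v$. By (\ref{eq:pin}),
the left side is the first sum plus $\Psi(y)-\Psi(x)$.

The function $\Psi$ changes only when $v$ crosses some $z\in S$. Let $i<i'$ be the rows matched
to $v$ and $z$, in either order, and fix the remaining points, with sum $W$. Apart from a common
factor $q^{\inv+N(i,z)+N(i',z)}/[m]!$, the two matchings contribute
$F(W+a_{i'z})+qF(W+a_{iz})$ just before the crossing, and $qF(W+a_{i'z})+F(W+a_{iz})$ just
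after it. The difference is $\epsilon(\nabla_{a_{iz}}F-\nabla_{a_{i'z}}F)$.
\end{proof}

For $V\subset\{1,\dots,n\}$, a \emph{weight at $V$} is a function $\psi$ of the bijection with
$$
|\psi|\le1\,,\qquad|\psi(\pi)-\psi(\pi')|\le\frac1\ell\sum_{i,j\in V}|H_\pi(i,j)-H_{\pi'}(i,j)|\,.
$$
For example $\psi_{ij}/2$ is a weight at $\{i,j\}$. Half the product of two weights is a
weight. Given a row $k$, the \emph{past} (the points in earlier rows), and free columns $x<y$,
put
$$
\delta(\psi)=\E_{I,J}[\psi\mid\text{past},\pi_k=y]-\E_{I,J}[\psi\mid\text{past},\pi_k=x]\,.
$$

\begin{lem}\label{lem:delta}
If $\psi$ is a weight at $V$, then $|\delta(\psi)|\le|V|\,|V\cap[x,y)|/\ell$. Moreover, for
fixed $k,x,y$, the quantity $\delta(\psi_{ij})$ is a $4\epsilon^2$-Lipschitz function of the
number of columns $\le j$ left free by the past.
\end{lem}

\begin{proof}
Complete both choices with the same $\xi$'s. For each $j$, the number of free columns $\le j$
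evolves by $b\mapsto b-\one_{\{\xi<b\}}$, and this map does not increase distances. So the two
values of $H(i,j)$ differ by at most $\one_{\{x\le j<y\}}$. This proves the first claim.

For the second, $\delta(\psi_{ij})=0$ unless $k\le i$ and $x\le j<y$. In that case it equals
$\Delta\phi_k(b)=\phi_k(b)-\phi_k(b-1)$, where $b$ is the number in the statement and
$\phi_k(b)=\E_{I,J}[\psi_{ij}\mid B(k,j)=b]$. The domain of $\phi_k$ is an interval of integers.
For the last row $k\le i$ we have $\phi_k(b)=q^{2(b-b_0)}$ with $b\ge b_0$, so
$|\Delta\phi_k|\le2\epsilon$ and $|\Delta^2\phi_k|\le4\epsilon^2$. Going back one row replaces
$\phi$ by $\tilde\phi(b)=(1-\rho_b)\phi(b)+\rho_b\phi(b-1)$, where $\rho_b=[b]/[m]$ and $m$ is
the number of free columns. Taking differences,
\begin{align*}
\Delta\tilde\phi(b)&=(1-\rho_b)\Delta\phi(b)+\rho_{b-1}\Delta\phi(b-1)\,,\\
\Delta^2\tilde\phi(b)&=(1-\rho_b)\Delta^2\phi(b)+\rho_{b-2}\Delta^2\phi(b-1)
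+(\rho_b-\rho_{b-2})\,\frac{\epsilon}{1+q}\,\Delta\phi(b-1)\,.
\end{align*}
Any undefined term has coefficient zero. Both bounds are therefore preserved.
\end{proof}

\section{High Temperature}\label{sec:high}

In this section $q_0\le q\le1$, $a\ne0$ and $r\in\{2,3\}$. Constants may depend on $|V|$, which
in the end is bounded by an absolute constant. The sets $I,J$ have bounded size too. In
particular $q^{N(i,j)}\le Cq^{|i-j|}$, and $[n-|I|]\ge c\ell$ if $|I|<n$.

Write $\br d=1+|d|/\ell$ and $\br V=\br{\max V-\min V}$. We measure the size of $a$ near an
index $v$ by
$$
\mu_v^r=\sum_w\kappa_{vw}(|a_{vw}|^r+|a_{wv}|^r)\,,\qquad
\Lambda_v^r=\mu_v^r+\frac1\ell\sum_w\br{v-w}^{-2}\mu_w^r\,,\qquad
\Lambda(V)=\sum_{v\in V}\Lambda_v\,.
$$
Then $\sum_v\Lambda_v^r\le CL_r$. Since
$\ell^{-1}\sum_w\br{v-w}^{-2}\br{w-v'}^{-2}\le C\br{v-v'}^{-2}$, we also have
$\ell^{-1}\sum_w\br{v-w}^{-2}\Lambda_w^r\le C\Lambda_v^r$. Put
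$$
\tilde a_{vw}=q^{|v-w|/r}(|a_{vw}|+|a_{wv}|)\,,\qquad\theta_w=1+\ln_+\frac{\ell}{n-w+1}\,.
$$
We have $\ell^{-1}\sum_w\tilde a_{vw}^r\le C\mu_v^r$ and
$\ell^{-1}\sum_w\br{v-w}^{-2}\theta_w^3\le C$. So H\"older's inequality gives
\begin{equation}\label{eq:av1}
\frac1\ell\sum_w\br{v-w}^{-2}\theta_w(\Lambda_w+\tilde a_{vw})^{r-1}\le C\Lambda_v^{r-1}\,.
\end{equation}
By (\ref{eq:ell}), $q^{|v-w|/r}$ decays faster than any power of $\br{v-w}$. Hence for every
$M\ge0$,
\begin{equation}\label{eq:av2}
\sum_w\kappa_{vw}\br{v-w}^M(\Lambda_w+|a_{vw}|+|a_{wv}|)^{r-1}\le C_M\Lambda_v^{r-1}\,,\qquad
\sum_w\kappa_{vw}\br{v-w}^M\le C_M\,.
\end{equation}

We say that a linear functional $T$ \emph{expands at $V$} if, for all $F$, it is a finite sum
$$
T(F)=\sum_\gamma c_\gamma\,\E_{I_\gamma,J_\gamma}[\psi_\gamma\nabla_{s_\gamma}F]
$$
with $c_\gamma\ge0$, $|\psi_\gamma|\le1$, $s_\gamma\in\R$ and $I_\gamma\neq\emptyset$, and there
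are sets $V_\gamma\supset V\cup I_\gamma\cup J_\gamma$ with $|V_\gamma|\le|V|+7$ such that
\begin{equation}\label{eq:exp}
\sum_\gamma c_\gamma\br{V_\gamma}^M\big(|s_\gamma|+\Lambda(V_\gamma)\big)^{r-1}
\le C_M\br V^{M+2}\Lambda(V)^{r-1}\qquad\text{for all }M\ge0\,.
\end{equation}
The expansion is \emph{regular} if each $\psi_\gamma$ is a weight at $V_\gamma$. Since
$\Lambda(V_\gamma)\ge\Lambda(V)>0$, (\ref{eq:exp}) implies the same inequality with the exponent
$1$ in place of $r-1$.

\begin{lem}\label{lem:cov}
Let $I\cup J\subset V$ and let $\psi$ be a weight at $V$. Then $\Cov_{I,J}(\psi,F(W))$ expands
at $V$. The expansion is regular if $\psi=\psi_{i_0j_0}/2$ with $i_0,j_0\in V$.
\end{lem}

\begin{proof}
\emph{The identity.} Let $n'=n-|I|$, and let $m_k$ be the number of rows $\ge k$ outside $I$.
Thus $[m_k]\ge c[n-k+1]$. By the orthogonality of martingale increments,
$$
\Cov_{I,J}(\psi,F(W))=\sum_k\E_{I,J}\sum_{x<y\text{ free}}w_xw_y\,\delta(\psi)\,\delta(F(W))\,,
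$$
where $w_x$ is the conditional probability that $\pi_k=x$. Lemma \ref{lem:move} evaluates
$-\delta(F(W))$. Here $R$ consists of the rows after $k$, the set $S$ consists of the free
columns other than $x,y$, the shifts are $s=a_{ky}$ and $t=a_{kx}$, and $F$ is translated by the
contribution of the past.

In each resulting term, join the past to the bijection in Lemma \ref{lem:move}. Below, $A,B,N$
refer to the joined bijection. The past has probability $[m_k]!/[n']!$ times a power of $q$.
The exponent counts the inversions of the joined bijection that involve the past, plus
$A(k,x)+A(k,y)$, plus $A(k,z)$ if there is a $z$. Next,
$w_xw_y=q^{B(k,x)+B(k,y)+1}/[m_k]^2$, with one more factor $q$ if there is a $z$. Finally, each
$N(i,v)$ in Lemma \ref{lem:move} becomes $N(i,v)-A(k,v)$.

We therefore get two terms for each $k<i$ and $x<y$,
$$
\pm\frac{\E_{I+k+i,J+x+y}[\delta(\psi)\,q^{\mathcal E}\,\nabla_sF]}{[n'][n'-1][m_k]}\,,\qquad
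\begin{aligned}
s&=a_{ky}+a_{ix}\,,&\mathcal E&=1+N(k,y)+N(i,x)+B(k,x)\,,\\
\text{or}\quad s&=a_{kx}+a_{iy}\,,&\mathcal E&=1+N(k,x)+N(i,y)+B(k,y)\,,
\end{aligned}
$$
and one term for each $x<z<y$ and each $k$ with distinct $i,i'>k$,
$$
\pm\frac{\epsilon\,\E_{I+k+i+i',J+x+y+z}[\delta(\psi)\,q^{\mathcal E}\,\nabla_sF]}{[n'][n'-1][n'-2][m_k]}\,,\qquad
\begin{aligned}
s&=a_{iz}\,,\\
\mathcal E&=2+N(k,x)+N(k,y)+N(i,z)+N(i',z)-A(k,z)\,.
\end{aligned}
$$
Let $V_\gamma$ be $V$ together with the $t$ indices of the term, where $t=4$ or $6$. Let
$\mathcal E_0$ be the minimum of $\mathcal E$ over all bijections. By Lemma \ref{lem:delta} the
term vanishes unless $x\le j<y$ for some $j\in V$, and we may take
$$
\psi_\gamma=\pm c\,\ell\,\delta(\psi)\,q^{\mathcal E-\mathcal E_0}\,,\qquad
c_\gamma\le C\ell^{-t}\,\frac{\ell}{[n-k+1]}\,q^{\mathcal E_0}\,.
$$
The factor $q^{\mathcal E-\mathcal E_0}$ is a bounded multiple of a weight at $V_\gamma$. So is
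$\ell\,\delta(\psi_{i_0j_0})$, by Lemma \ref{lem:delta}, because the number of free columns
$\le j_0$ differs from $B(k,j_0)$ by a constant. This gives regularity.

\emph{The estimate.} Let $d$ be the diameter of the $t$ indices. We claim that
\begin{equation}\label{eq:E0}
\mathcal E_0\ge cd-C\,,\qquad\text{and}\qquad
\mathcal E_0\ge|v-w|-C\quad\text{for each entry $a_{vw}$ in $s$.}
\end{equation}
Recall that $N(v,w)\ge|v-w|-C$. For the first kind of term, use
$(y-x)+(i-k)\le|k-y|+|i-x|$. For the second, use $B(k,y)\ge(y-k)_+-C$ and
$y-x\le(y-k)_++|k-x|$. For the third, $A(k,z)\le\min(N(k,x),N(i',z))$, so that
$\mathcal E\ge N(k,y)+N(i,z)+\frac12(N(k,x)+N(i',z))$. This proves (\ref{eq:E0}).

In particular $q^{\mathcal E_0}|a_{vw}|^{r-1}\le Cq^{\mathcal E_0/r}\tilde a_{vw}^{r-1}$ and
$q^{\mathcal E_0/r}\le Ce^{-cd/\ell}$. Fix $j\in V$ and consider the terms with $x\le j<y$. All
their indices are within $d$ of $j$, so $\br{V_\gamma}\le\br V\br d$. The contribution of such a
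term to (\ref{eq:exp}) is thus bounded by a sum of boundedly many expressions
$$
C_M\br V^M\,\ell^{-t}\br d^{-2t}\,\frac{\ell}{[n-k+1]}\,X^{r-1}\,,
$$
where $X$ is $\Lambda(V)$, or $\Lambda_w$ for one of the indices, or $\tilde a_{vw}$ for an entry
in $s$. No $X$ involves both $k$ and $i$. Sum first over one of these that $X$ does not involve,
using
$$
\sum_{i:\,i>k}\frac{\br{i-j}^{-2}}{[n-k+1]}\le C\qquad\text{or}\qquad
\sum_{k:\,k<i}\frac{\br{k-j}^{-2}}{[n-k+1]}\le C\theta_i\,.
$$
Both follow from (\ref{eq:ell}). Each remaining index still has a factor $\ell^{-1}\br d^{-2}$.
If $X=\tilde a_{vw}$, sum next over the row $v$, using (\ref{eq:av1}) centered at $w$; this
replaces $X$ by $\Lambda_w$. Sum over the other indices with center $j$, using (\ref{eq:av1})
for the one on which $X$ depends. The result is at most $C_M\br V^M\Lambda(V)^{r-1}$.
\end{proof}

\begin{lem}\label{lem:expand}
Let $I\cup J\subset V$ and let $\psi$ be a weight at $V$. Then
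$$
\E_{I,J}[\psi F(W)]-\E_{I,J}[\psi]\;\E F(W)
$$
expands at $V$. The expansion is regular if $\psi=\psi_{i_0j_0}/2$ with $i_0,j_0\in V$.
\end{lem}

\begin{proof}
First let $|I'|=|J'|+1$ and $x<y$ lie outside $J'$, with all these indices in $V$. Then Lemma
\ref{lem:move} is a regular expansion of $\E_{I',J'+x}F(W)-\E_{I',J'+y}F(W)$ at $V$. Indeed, the
coefficients are at most $C\kappa_{ix}$, $C\kappa_{iy}$ and $C\ell^{-1}\kappa_{iz}\kappa_{i'z}$.
We sum over $i,i'$ by (\ref{eq:av2}), and then over $z$ by (\ref{eq:av1}), using
$1\le\br V^2\br{z-x}^{-2}$. This gives (\ref{eq:exp}).

Next let $|I'|=|J'|$, $i\notin I'$ and $j\notin J'$, again with all indices in $V$. Write $\E_y$
for $\E_{I'+i,J'+y}$. By (\ref{eq:pin}) there are numbers $0\le b_y\le C\kappa_{iy}$ such that
$\E_{I',J'}F(W)=\sum_yb_y\E_y[\psi_{iy}F(W+a_{iy})]$ for all $F$. Hence
$$
\E_{I',J'}F(W)-\E_jF(W)=\sum_yb_y\Big\{\E_y[\psi_{iy}\nabla_{a_{iy}}F]+\Cov_y(\psi_{iy},F(W))
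+\E_y[\psi_{iy}]\big(\E_yF(W)-\E_jF(W)\big)\Big\}\,.
$$
The last two terms in the braces have regular expansions at $V+y$, by Lemma \ref{lem:cov} and
the previous paragraph. Summing over $y$ by (\ref{eq:av2}), we see that the left side has a
regular expansion at $V$. Telescoping, so does $\E_{I,J}F(W)-\E F(W)$. One more use of Lemma
\ref{lem:cov} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $q\ge q_0$]
By (\ref{eq:pin}) and Lemma \ref{lem:expand},
\begin{equation}\label{eq:first}
\Cov(W,F(W))=\sum_{i,j}a_{ij}\kappa_{ij}\Big\{\E_{\{i\},\{j\}}[\psi_{ij}\nabla_{a_{ij}}F]+T_{ij}(F)\Big\}\,,
\end{equation}
where $T_{ij}$ has a regular expansion at $\{i,j\}$. Taking $r=2$ and $F(w)=w$ gives
$$
\sigma^2\le C\sum_{i,j}\kappa_{ij}|a_{ij}|\big(|a_{ij}|+\br{i-j}^2(\Lambda_i+\Lambda_j)\big)\le CL_2\,.
$$

Now take $r=3$, and recall that $\E F'(W)=0$. Let $I\ne\emptyset$ and $I\cup J\subset V$ with
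$|V|\le16$. By Lemma \ref{lem:p}, the law of $W$ under $\E_{I,J}$ is that of a reduction. Apply
Lemma \ref{lem:expand} with $\psi=1$ to $1$-Lipschitz functions. It shows that this reduction is
within $C\br V^2\Lambda(V)$ of $W$ in the distance $\dW$. So (\ref{eq:smooth}) gives
$$
\E_{I,J}|\nabla_sF'|\le K\big(|s|+C\br V^2\Lambda(V)\big)\,.
$$
Next let $|V|\le9$ and let $\psi$ be a weight at $V$. Apply Lemma \ref{lem:expand} to $F'$ and use
the last bound in each term. This gives $|\E_{I,J}[\psi F'(W)]|\le CK\br V^4\Lambda(V)$. Combining
the two bounds and integrating in $s$,
$$
|\E_{I,J}[\psi\nabla_sF]|\le K|s|\big(|s|+C\br V^4\Lambda(V)\big)\,.
$$
By regularity, this applies to every term in (\ref{eq:first}). So the expression in braces is at
most $CK(a_{ij}^2+\br{i-j}^8(\Lambda_i+\Lambda_j)^2)$ in absolute value. Young's inequality now
gives
$$
|\mathcal R(F)|\le CK\sum_{i,j}\kappa_{ij}\big(|a_{ij}|^3+\br{i-j}^{12}(\Lambda_i^3+\Lambda_j^3)\big)\le CKL_3\,.\qedhere
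$$
\end{proof}

\section{Low Temperature}\label{sec:low}

For $q\le q_0$, deleting a row can change the weights $\kappa_{ij}$ by the large factor $1/q$.
We use instead the regenerative structure of the model, as Basu and Bhatnagar \cite{BB} did for
the longest increasing subsequence.

Call $t\in\{0,\dots,n\}$ a \emph{cut} of $\pi$ if $\pi$ preserves $\{1,\dots,t\}$. For a nonempty
interval $J=\{u+1,\dots,v\}$, let $\mathbb Q_J$ be $\PP$ conditioned on $u$ and $v$ being cuts.
Under $\mathbb Q_J$ the three pieces are independent Mallows permutations. Let $U_J$ be the
contribution to $W$ of the two outer pieces, and write $\bar G_J(s)=\E G(U_J+s)$. By Lemma
\ref{lem:p}, $\mathbb Q_J(\pi_i=j)\le q^{|i-j|}\le Cp_{ij}$. So $U_J$ is a reduction.

Let $\pi$ and $\pi'$ be independent, with laws $\PP$ and $\mathbb Q_J$. (If $J=\{1,\dots,n\}$
then $\mathbb Q_J=\PP$.) Their common cuts divide $\{1,\dots,n\}$ into \emph{blocks}. Let $s_i$ be
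the total number of inversions of $\pi$ and $\pi'$ in the block containing $i$.

\begin{lem}\label{lem:block}
The block containing $i$ has at most $s_i+1$ elements, and $\PP(s_i=s)\le2^{-s}q^{s/2}$.
\end{lem}

\begin{proof}
If $t$ is not a cut, then $k\le t<k+\xi_k$ for some $k$ in the same block. This gives the first
claim. There are at most $4^s$ intervals of length at most $s+1$ containing $i$. On each, there
are at most $\binom{3s+1}{s}\le8^s$ choices of the $\xi_k$ and $\xi'_k$ with sum $s$. Each choice
has probability at most $q^s$, and $32q\le q^{1/2}/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $q\le q_0$]
Put $\nu_i^3=\sum_jp_{ij}|a_{ij}|^3$ and $\Gamma_J=\sum_i(1+\dist(i,J))^{-2}\nu_i$. Take
$\pi,\pi'$ as above, and let $J'$ be the union of the blocks that meet $J$. Put
$Y=\sum_{i\in J'}a_{i\pi_i}$ and $Y'=\sum_{i\in J'\setminus J}a_{i\pi'_i}$. Given $J'$ and the
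restrictions of both permutations to $J'$, the contribution of either permutation outside $J'$
has the law of $U_{J'}$. Thus
\begin{equation}\label{eq:low}
\E G(W)-\E G(U_J)=\E\big[\bar G_{J'}(Y)-\bar G_{J'}(Y')\big]\,.
\end{equation}
Lemma \ref{lem:block} gives $\E|J'\setminus J|^3\le C$. Hence
$\PP(i\in J')\le C(1+\dist(i,J))^{-3}$, and H\"older's inequality gives
$\E|Y|+\E|Y'|\le C\Gamma_J$. Also
$\E\Gamma_{J'}\le\E(1+|J'\setminus J|)^2\,\Gamma_J\le C\Gamma_J$. Applying (\ref{eq:low}) to
Lipschitz functions gives $\dW(U_J,W)\le C\Gamma_J$ for all $J$. Applying it to $F'$, with
(\ref{eq:smooth}) and $\E F'(W)=0$, then gives $|\E F'(U_J)|\le CK\Gamma_J$. Therefore
\begin{equation}\label{eq:low2}
|\bar F_J(s)-\bar F_J(0)|\le CK|s|(|s|+\Gamma_J)\,.
\end{equation}

Now let $\pi$ and $\pi'$ both have law $\PP$, and let $Y_J,Y'_J$ be their contributions in $J$. On
the event that $J$ is a block, $Y_J-Y'_J$ has mean zero by symmetry. So for any $F$,
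$$
\Cov(W,F(W))=\E\sum_{J\text{ block}}(Y_J-Y'_J)F(W)
=\E\sum_{J\text{ block}}(Y_J-Y'_J)\big(\bar F_J(Y_J)-\bar F_J(0)\big)\,.
$$
Taking $F(w)=w$ for the variance, and using (\ref{eq:low2}) for $\mathcal R(F)$, it remains to
prove
\begin{equation}\label{eq:low3}
\E\sum_{J\text{ block}}|Y_J|^r\le CL_r\quad(r=2,3)\,,\qquad\E\sum_{J\text{ block}}\Gamma_J^3\le CL_3\,.
\end{equation}

The point $(i,\pi_i)$ takes part in at least $|i-\pi_i|$ inversions. So the numbers
$1+|i-\pi_i|$ have sum at most $1+3s$ over a block with $s$ inversions. By H\"older's inequality,
$$
|Y_J|^r\le\sum_{i\in J}\Big(\frac{1+3s_i}{1+|i-\pi_i|}\Big)^{r-1}|a_{i\pi_i}|^r\,.
$$
Lemmas \ref{lem:p} and \ref{lem:block} give $\PP(s_i=s\mid\pi_i=j)\le C2^{-s}$ for $s\ge2|i-j|$.
Hence the factor in front of $|a_{i\pi_i}|^r$ has bounded expectation given $\pi_i$. This proves
the first bound in (\ref{eq:low3}). For the second,
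$\Gamma_J^3\le C|J|^2\sum_{k\in J}\sum_i(1+|i-k|)^{-2}\nu_i^3$, and $\E(1+s_k)^2\le C$.
\end{proof}

\section{The Lower Bound on the Variance}

\begin{lem}\label{lem:lower}
There are $f,g\in\R^n$ with $\sum_{i,j}\kappa_{ij}(a_{ij}-f_i-g_j)^2\le C\sigma^2$.
\end{lem}

\begin{proof}
We use a discrete Hardy inequality, which follows from Cauchy--Schwarz. If positive weights
satisfy $w_t\le Ce^{-c(t-t')}w_{t'}$ for $t\ge t'$, then
\begin{equation}\label{eq:Hardy}
\sum_tw_t\Big(\sum_{t'\le t}b_{t'}\Big)^2\le C\sum_tw_tb_t^2\,.
\end{equation}

For fixed $d$, the pairs of rows $(i,k)$ with $k=i+d$ split into two families of disjoint pairs.
Take one family. Condition on the two columns $j<l$ used by each pair $t$, and on all other rows.
What remains is a spin $\eta_t=\pm1$ for each pair, equal to $1$ if the pair is in order, and
$$
W=\text{const}+\frac12\sum_t\eta_tb_t\,,\qquad b_t=a_{ij}+a_{kl}-a_{il}-a_{kj}\,.
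$$

\emph{The case $q\ge q_0$.} Let $d\le4\ell$, and work under the conditional law. Flipping $\eta_t$
changes $\inv$ by at most $2d-1$. This change depends on fewer than $d$ other spins, namely those
with a row between $i$ and $k$, and on each of them by at most $4$. Put
$X_t=\eta_t-\E[\eta_t\mid\text{other spins}]$. Then $X_t$ is orthogonal to all functions of the
other spins, and $c\le\E X_t^2\le1$. It follows that $|\E X_tX_{t'}|\le C\epsilon$ for $t'\ne t$,
with fewer than $d$ nonzero values for each $t$. So $X=\sum b_tX_t$ satisfies
$\E X^2\le C\sum b_t^2$ and $\Cov(X,W)\ge c\sum b_t^2$. The conditional variance of $W$ is
therefore at least $c\sum b_t^2$. Averaging over the conditioning and over $d$, and using Lemma
\ref{lem:p},
\begin{equation}\label{eq:rect}
\frac1\ell\sum_{|i-k|\le4\ell}\ \sum_{j,l}\kappa_{ij}\kappa_{kl}(a_{ij}+a_{kl}-a_{il}-a_{kj})^2\le C\sigma^2\,.
\end{equation}

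Divide $\{1,\dots,n\}$ into consecutive intervals $R_s$ with lengths in $[\ell/2,2\ell]$. Put
$\kappa^s_j=\max_{i\in R_s}\kappa_{ij}$. This is comparable to $\kappa_{ij}$ for
$i\in R_s\cup R_{s+1}$, and $c\le\sum_j\kappa^s_j\le C$. For $v\in\R^n$ put
$\|v\|_s^2=\min_{\lambda\in\R}\sum_j\kappa^s_j(v_j-\lambda)^2$. Let $a_i$ be the $i$th row of $a$,
and let $v^s$ be the average of the rows in $R_s$. By convexity, (\ref{eq:rect}) implies
$$
\sum_s\sum_{i\in R_s}\|a_i-v^s\|_s^2+\ell\sum_s\|v^s-v^{s+1}\|_s^2\le C\sigma^2\,.
$$
Add constants to the $v^s$ so that the minimizing $\lambda$ is $0$ throughout the second sum. Let
$f_i$ be the minimizing $\lambda$ in the first sum, and let $g_j=v^s_j$ for $j\in R_s$. For each
$j$, apply (\ref{eq:Hardy}) on both sides of the interval containing $j$. This gives
$\sum_s\kappa^s_j(v^s_j-g_j)^2\le C\sum_s\kappa^s_j(v^s_j-v^{s+1}_j)^2$, and the lemma follows.

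\emph{The case $q\le q_0$.} Take $d=1$. The spins are now independent, and each pair is inverted
with probability $q/(1+q)$. Hence
$$
\sum_i\sum_{l>j}\PP(\pi_i=l,\pi_{i+1}=j)(a_{ij}+a_{i+1,l}-a_{il}-a_{i+1,j})^2\le C\sigma^2\,.
$$
The proof of Lemma \ref{lem:p} shows that $i-1$ is a cut with probability at least
$1-q[n]\ge\frac12$. So $\PP(\pi_i=l,\pi_{i+1}=i)\ge cq^{l-i}$ for $l>i$. Reversing both rows and
columns, $\PP(\pi_i=i+1,\pi_{i+1}=j)\ge cq^{i+1-j}$ for $j\le i$. Subtract $f_i+g_j$ so that
$a_{ii}=a_{i+1,i}=0$ for all $i$. Then
$$
\sum_{i<l}q^{l-i}(a_{il}-a_{i+1,l})^2+\sum_{j\le i}q^{i+1-j}(a_{i+1,j}-a_{ij}+a_{i,i+1})^2\le C\sigma^2\,.
$$
Applying (\ref{eq:Hardy}) in each column to the first sum gives
$\sum_{i<l}q^{l-i}a_{il}^2\le C\sigma^2$. We may then drop $a_{i,i+1}$ from the second sum, and
(\ref{eq:Hardy}) gives the same bound below the diagonal.
\end{proof}

\section{Proof of Main Result}

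We may assume $q\le1$. Subtracting $f_i+g_j$ from $a_{ij}$ changes $W$ by a constant. So
(\ref{eq:var}) follows from Proposition \ref{prop:key} and Lemma \ref{lem:lower}. For
(\ref{eq:BE}) it suffices to show that, when $\sigma=1$, the left side is at most $C_*L_3$ for a
large absolute constant $C_*$. We use induction on $n$, following Bolthausen \cite{Bolthausen}.
The case $n=1$ is vacuous. Put $m=\E W$. We apply Proposition \ref{prop:key} to
$F(\,\cdot-m)$, with $F$ as in Proposition \ref{prop:Stein}, so that
$|\mathcal R|=|\E\varphi(W-m)-\E\varphi(\zeta)|$.

If $\varphi$ is $1$-Lipschitz, then (\ref{eq:smooth}) holds with $K=2$. Thus
$\dW(W-m,\zeta)\le CL_3$. We may assume that this bound is at most $1/10$, since otherwise the
claim is trivial for large $C_*$.

Now let $\varphi$ equal $1$ on $(-\infty,t]$ and $0$ on $[t+\lambda,\infty)$, and be linear in
between. We check (\ref{eq:smooth}) for a reduction $U$. If $\dW(U,W)\ge1/10$, it holds with
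$K=40$, because $|F'|\le2$. Otherwise $\dW(U-m,\zeta)\le1/5$. Then $\E|U-m|\le1$ and
$\E|U-\E U|\ge\sqrt{2/\pi}-1/5>1/2$. So one of the two independent summands of $U$ has standard
deviation at least $1/3$. The induction hypothesis for that summand gives
$$
\sup_v\PP(v\le U\le v+\lambda)\le C(\lambda+C_*L_3)\,.
$$
Stein's equation gives $|F'(w+s)-F'(w)|\le2|s|(1+|w|)+|\varphi(w+s)-\varphi(w)|$. Hence
(\ref{eq:smooth}) holds in both cases with $K=C(1+C_*L_3/\lambda)$.

By Proposition \ref{prop:key}, the Kolmogorov distance is at most
$\lambda+C_1L_3(1+C_*L_3/\lambda)$, where $C_1$ does not depend on $C_*$. With $\lambda=2C_1L_3$
this equals $(3C_1+C_*/2)L_3$. The induction closes if $C_*\ge6C_1$, and Theorem \ref{thm:main}
is proved. \qed

\section{The Mean and the Limiting Field}

We now compute two moments of $q^H$ exactly. Exponentiating the height function is a standard
device for the asymmetric exclusion process, going back to G\"artner \cite{Gartner}. Let $n\ge2$
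and $q=e^{-\beta/n}<1$, and write $\Phi_i=\Phi(i/n)=[i]/[n]$.

\begin{lem}\label{lem:exact}
We have $\E q^{H(i,j)}=e^{-\beta h_\beta(i/n,j/n)}$, and
$$
\Cov\big(q^{H(i,j)},q^{H(i',j')}\big)=\frac{\epsilon^2[n]^2}{q[n-1]}\,
\Phi_{i\wedge i'}(1-\Phi_{i\vee i'})\,\Phi_{j\wedge j'}(1-\Phi_{j\vee j'})\,.
$$
\end{lem}

\begin{proof}
For $0\le k<n$ put $m=n-k$ and $M_k(j)=(q^{-B(k,j)}-1)/(q^{-m}-1)$. At the next row, $B(k,j)=b$
drops by one with probability $[b]/[m]$. A direct calculation shows that $M_k(j)$ is a
martingale. For $j\le j'$ the conditional covariance of the next increments of $M(j)$ and $M(j')$
is
$$
\frac{q^{m-2}}{[m-1]^2}\,M_k(j)\big(1-M_k(j')\big)\,.
$$
So this step multiplies $\E[M_k(j)(1-M_k(j'))]$ by $1-q^{m-2}/[m-1]^2=[m][m-2]/[m-1]^2$. The
product telescopes, and
$$
\Cov\big(M_k(j),M_k(j')\big)=M_0(j)\big(1-M_0(j')\big)\,\frac{q^{n-1}\Phi_k}{[n-1](1-\Phi_k)}\,.
$$
Now substitute $M_0(j)=q^{n-j}\Phi_j$ and $1-M_0(j')=q^{-j'}(1-\Phi_{j'})$, and use
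$$
q^{H(i,j)}=q^j+q^{j-n}(1-q^n)(1-\Phi_i)M_i(j)\,.
$$
The case $i=n$ is trivial, since $H(n,j)=j$.
\end{proof}

Put $Z=q^{H(i,j)-i\wedge j}=q^{-\min(A(i,j),B(i,j))}\ge1$. Since $\pi^{-1}$ has the law of $\pi$,
we may assume $i\le j$ when studying $Z$. Lemma \ref{lem:exact} then gives
\begin{equation}\label{eq:z}
\E Z=z_n(i,j):=1+q^{j-i}(1-q^{n-j})\,[i]/[n]\in[1,2]\,.
\end{equation}

\begin{lem}\label{lem:lin}
If $0<\beta\le n$, then $\|Z-\E Z\|_4\le C\epsilon\sqrt\ell$, and
\begin{equation}\label{eq:covH}
\Cov\big(H(i,j),H(i',j')\big)=n\Cov\big(\G_\beta(\tfrac in,\tfrac jn),\G_\beta(\tfrac{i'}n,\tfrac{j'}n)\big)+O(\sqrt\ell)\,.
\end{equation}
\end{lem}

\begin{proof}
For $k\le i\le j$ let $\chi_k=\one_{\{\pi_k>j\}}$. Its conditional mean $\bar\chi_k$ given the
past is at most $q^{B(k-1,j)}\le q^{j-k}$. Hence
$\E Z^4\le\prod_{k\le i}(1+(q^{-4}-1)q^{j-k})\le C$. From the formula for $M_k(j)$, the martingale
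increments $D_k$ of $Z$ satisfy $|D_k|\le\epsilon q^{-1-A(k-1,j)}|\chi_k-\bar\chi_k|$, and
$q^{-A(k-1,j)}\le Z$. Burkholder's inequality \cite[Theorem 21.1]{Burkholder} therefore gives
$$
\E(Z-\E Z)^4\le C\,\E\Big(\sum_k\E[D_k^2\mid\text{past}]\Big)^2+C\sum_k\E D_k^4\le C\epsilon^4\ell^2\,.
$$
Next, by Lemma \ref{lem:exact} and because $Z/\E Z\ge1/2$,
$$
H(i,j)-nh_\beta(i/n,j/n)=\frac{\ln(Z/\E Z)}{\ln q}=\frac{Z/\E Z-1}{\ln q}+O\Big(\frac{(Z-\E Z)^2}{\epsilon}\Big)\,.
$$
In $L^2$ the linear term is $O(\sqrt\ell)$ and the error is $O(\epsilon\ell)=O(1)$. Lemma
\ref{lem:exact} gives the covariances of the linear terms. This proves (\ref{eq:covH}), since
$\epsilon^2[n]^2/(q[n-1]\ln^2q)=(n/\alpha)(1+O(1/\ell))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The cases $n=1$ and $\beta=0$ are immediate. Let $\beta>0$ and $i\le j$. By Lemma \ref{lem:p},
$p_{ij}=\kappa_{ij}\E Z^{-2}$, where $Z$ is formed in $S_{n-1}$ at $(i-1,j-1)$. Since $Z\ge1$ and
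$\Var Z\le C\epsilon$, Taylor's theorem gives $\E Z^{-2}=z_{n-1}(i-1,j-1)^{-2}+O(\epsilon)$. By
(\ref{eq:z}),
$$
|z_n(i,j)-z_{n-1}(i-1,j-1)|\le(1-q^n)\,\frac{q^{i-1}[n-i]}{[n][n-1]}\le\epsilon\,.
$$
On the other hand $n^{-1}u_\beta(i/n,j/n)=\frac{\beta}{n\epsilon}\kappa_{ij}z_n(i,j)^{-2}$, and
$\beta/(n\epsilon)=1+O(\epsilon)$. This proves the theorem for $\beta>0$. For $\beta<0$, reverse
the columns and use $u_{-\beta}(x,1-y)=u_\beta(x,y)$ and $|\partial_y\ln u_\beta|\le|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Here constants may depend on $\beta$. We have $q=e^{-\beta_n/n}$ with $\beta_n=\beta+O(1/n)$. So
(\ref{eq:covH}) holds with error $O(\sqrt n)$ if $\beta>0$, and also if $\beta=0$ by continuity.
It extends to $\beta<0$ by reversing the columns, because $\G_{-\beta}(x,1-y)$ and
$\G_\beta(x,y)$ have the same covariance.

Let $W_n(f)$ be the statistic in the theorem, and let $f_n$ be the step function of the cell
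averages of $f$. Let $Q$ be the orthogonal projection in $L^2$ whose kernel consists of the
functions $f_1(x)+f_2(y)$. Theorem \ref{thm:local}, Lemma \ref{lem:p} and (\ref{eq:var}) give
\begin{equation}\label{eq:L2}
\E W_n(f)=n\int fu_\beta+O(\|f\|_1)\,,\qquad c\|Qf_n\|_2^2\le n^{-1}\Var W_n(f)\le C\|Qf_n\|_2^2\,.
\end{equation}
Suppose that $f$ is a finite combination of functions $\one_{[0,x]\times[0,y]}$. Then $W_n(f)$ is
a combination of heights, up to $O(1)$. So $n^{-1}\Var W_n(f)\to\Var\G_\beta(f)$ by
(\ref{eq:covH}). If this limit is positive, the convergence in distribution follows from
(\ref{eq:BE}), since $L_3=O(n)$. If it is zero, use Chebyshev's inequality. By (\ref{eq:L2}),
$\Var\G_\beta(f)$ is comparable to $\|Qf\|_2^2$. Such $f$ are dense in $L^2$, so we obtain the
extension and its kernel, and (\ref{eq:L2}) extends the convergence to all of $L^2$.

Finally let $f\in C^2$. Modulo the kernel, $f(x,y)=\int_x^1\int_y^1f_{xy}$. Hence
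$\G_\beta(f)=\int f_{xy}\G_\beta$, and
$$
\sum_if(i/n,\pi_i/n)=\text{const}+\int f_{xy}(s,t)\,H(\lfloor ns\rfloor,\lfloor nt\rfloor)\,ds\,dt\,.
$$
The covariance of $\G_\beta$ is Lipschitz, so this sum has variance $n\Var\G_\beta(f)+O(\sqrt n)$.
Its mean is $n\int fu_\beta+O(1)$ by Theorem \ref{thm:local}. Now (\ref{eq:BE}) gives the rate
$O(n^{-1/2})$.
\end{proof}

\section{Applications}\label{sec:app}

Our estimates are uniform in $q$, so they also cover the case in which $q\to1$ more slowly than
in Starr's scaling. The empirical measure then collapses onto the diagonal, and one should look
at a window of size $1/(1-q)$. Let $\mathcal S$ be the Brownian sheet, with covariance
$(x\wedge x')(y\wedge y')$, and put
$$
\G_\infty(s,t)=\frac{\mathcal S(e^{-s},e^{-t})}{e^{-s}+e^{-t}}\,,\qquad(s,t)\in\R^2\,.
$$
If $f$ is the indicator of a bounded rectangle, let $\G_\infty(f)$ be the increment of $\G_\infty$
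over that rectangle.

\begin{cor}
The map $\G_\infty$ extends to a bounded linear map on $L^2(\R^2)$. Let $q=e^{-\tau}$, where
$\tau=\tau_n>0$ tends to $0$, and let $k_n$ be integers with $\tau k_n\to\infty$ and
$\tau(n-k_n)\to\infty$. For continuous $f$ with compact support, put
$W=\sum_if(\tau(i-k_n),\tau(\pi_i-k_n))$. Then
$$
\tau\,\E W\to\int_{\R^2}\frac{f(s,t)\,ds\,dt}{4\cosh^2((s-t)/2)}\,,\qquad\text{and}\qquad
\sqrt\tau\,(W-\E W)\to\G_\infty(f)\quad\text{in distribution.}
$$
\end{cor}

\begin{proof}
Here $\beta=n\tau\to\infty$ and $\ell\sim1/\tau\sim n/\alpha$. If $\tau(i-k_n)\to s$ and
$\tau(j-k_n)\to t$, then
$$
\Phi_i\to1\,,\qquad1-\Phi_i\sim q^{k_n}e^{-s}\,,\qquad
e^{-\beta h_\beta(i/n,j/n)}\sim q^{k_n}(e^{-s}+e^{-t})\,.
$$
So Theorem \ref{thm:local} gives the mean, and (\ref{eq:covH}) shows that the covariances of
$\sqrt\tau H$ converge to those of $\G_\infty$. For step functions, convergence follows from
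(\ref{eq:BE}) as before, since $L_3=O(1/\tau)$. By (\ref{eq:var}) and $p_{ij}\le C\tau$, we have
$\limsup\tau\Var W\le C\|f\|_2^2$ for Riemann integrable $f$ with compact support. This gives the
extension and the general case.
\end{proof}

The matrix in Theorem \ref{thm:main} need not come from a function on the square. For example,
let $a$ be the identity matrix, so that $W$ counts fixed points, and let $n\ge2$ and
$\frac12\le q\le1$. Then $L_2=L_3\le n/\ell$. Each of $\lfloor n/2\rfloor$ disjoint diagonal
$2\times2$ blocks contributes at least $c/\ell$ to the minimum in (\ref{eq:var}), so $\sigma^2$ is
of order $n/\ell$. The Kolmogorov distance in (\ref{eq:BE}) is therefore at most
$C\sqrt{\ell/n}$. It is also at least $c\sqrt{\ell/n}$, because an integer-valued variable has an
atom of mass at least $c/(1+\sigma)$. Thus (\ref{eq:BE}) is sharp here, and in this range of $q$
the number of fixed points is asymptotically normal exactly when $n(1-q)\to\infty$. This
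complements the Poisson limit that Mukherjee \cite{Muk2} proved in Starr's scaling.

\end{document}
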